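\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmin}{\tau_{\min}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Sharp mixing rates for Sina\u{\i} billiard flows\\ on flat surfaces with horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build a Young tower with exponential tails for finite horizon billiards with negatively curved horns, pseudo-spheres included, and determine how fast the flow mixes. For pseudo-spheres the rate is exponential. For Torricelli trumpets with smallest parameter $\beta$ we find the exact leading term of the correlation function for every $\beta>0$, in finite and in infinite measure. The observables need only be H\"older, and no Diophantine condition is imposed.
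\end{abstract}

\section{Introduction}

If the roof function of a suspension flow over a hyperbolic map has a tail of order $t^{-\beta}$, then renewal theory predicts correlations of order $t^{1-\beta}$ for $\beta>1$, $1/\log t$ for $\beta=1$, and $t^{\beta-1}$ for $\beta<1$. In the last two cases the invariant measure is infinite. In discrete time these predictions are theorems \cite{Sa,G04,MT12,G11}. For flows less is known. Asymptotics with error terms exist for semiflows, under a Dolgopyat-type condition and for observables that are smooth along the flow \cite{MT17,BMT}. For invertible flows with $\beta>1$, B\'alint, Butterley \& Melbourne \cite{BBM} prove the upper bound under similar restrictions, and raise the problem of reaching H\"older observables. Infinite measure mixing without a rate is proved in \cite{MT20} for $\beta>\frac12$, and in \cite{DN} for a class of Markov semiflows that allows $\beta\le\frac12$.

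Bruin \cite{Br} introduced a mechanical model in which $\beta$ can be prescribed, by attaching Torricelli trumpets to a Sina\u{\i} billiard table. His main theorem represents the flow as a suspension over a Young tower with exponential tails, with a height function of tail $\sim Ct^{-\beta}$. He deduces limit laws, but no mixing rate for the flow. For pseudo-spheres, the soft billiard conditions of \cite{BT} on which he relies fail, and hyperbolicity and ergodicity are left open \cite[Section 2.1]{Br}. Here we extend the tower to a class of horns containing the pseudo-spheres, and obtain the mixing rate of the flow for both shapes.

The table is a flat torus containing finitely many discs $H_i$ of radius $r_i$, with disjoint closures. Our assumptions are as follows.
\begin{itemize}
\item Each disc is either a scatterer, at which the particle reflects elastically, or is replaced by a \emph{horn}. This is the surface $0<\rho\le r_i$ with metric $G(\rho)^2d\rho^2+\rho^2d\vartheta^2$. The particle keeps its angle with the rim when crossing it, and follows geodesics on the horn.
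\item The profile $G$ of each horn is $C^2$ on $(0,r_i]$, and for some $c,C>0$,
\begin{equation}\label{eq:G}
G(r_i)\ge1,\qquad \rho\, G'(\rho)\le-c,\qquad \rho\,|G''(\rho)|\le C|G'(\rho)| .
\end{equation}
The horn is called \emph{tangent} if $G(r_i)=1$.
\item Free flights are bounded by some $\tau_{\max}$. If there is a tangent horn, we also ask that every straight line meets an open disc.
\end{itemize}
The last requirement excludes periodic orbits that only touch tangent rims, which would be parabolic. The \emph{trumpet} with parameter $\beta>0$ is obtained by revolving $\rho=z^{-\beta}$, and has $G=(1+\beta^{-2}\rho^{-2-2/\beta})^{1/2}$. The \emph{pseudo-sphere} of curvature $-R^{-2}$ has $G=R/\rho$ with $R\ge r_i$, and is tangent if $R=r_i$. Both satisfy \eqref{eq:G}.

The unit speed flow $\phi^t$ preserves the Liouville measure $\nu=\text{area}\times\text{angle}$, which we do not normalize. Its total mass is $|\nu|$. The flow is the suspension of the billiard map $T:M\to M$ under the time $h$ between arrivals at discs, and $\nu=\mu\times dt$ for a $T$-invariant area $\mu$.

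\begin{theorem}\label{thm:tower}
Under these assumptions, $T$ is uniformly hyperbolic, all its powers are ergodic, and $(T,\mu)$ is modeled by a Young tower with exponential tails.
\end{theorem}

By \cite{Y}, $T$ therefore has exponential decay of correlations. We call an observable of the flow \emph{H\"older} if it is bounded, and H\"older on the unit tangent bundles of the flat part and of each horn separately. Thus it may jump at collisions, as the velocity does.

\begin{theorem}\label{thm:trumpet}
Let every horn be a trumpet or a pseudo-sphere. Suppose that there is a trumpet, that the smallest parameter is $\beta$, and that $N_\beta$ trumpets have this parameter. Put
$$
B=4\pi N_\beta\, s_\beta^{\,\beta},\qquad s_\beta=\frac{2\sqrt\pi\,\Gamma(1+\frac1{2\beta})}{\Gamma(\frac12+\frac1{2\beta})} .
$$
There is $\eps>0$ such that $\mu(h>t)=Bt^{-\beta}+O(t^{-\beta-\eps})$, and such that for all compactly supported H\"older $v,w$, as $t\to\infty$,
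$$
\int v\cdot w\circ\phi^t\,d\nu=
\begin{cases}
\dfrac{\nu(v)\nu(w)}{|\nu|}\Big(1+\dfrac{B\,t^{1-\beta}}{(\beta-1)|\nu|}\Big)+O(t^{1-\beta-\eps}) & \text{if }\beta>1,\\[3mm]
\dfrac{\nu(v)\nu(w)}{B\log t}+O\big((\log t)^{-2}\big) & \text{if }\beta=1,\\[3mm]
\dfrac{\sin\pi\beta}{\pi B}\,\nu(v)\nu(w)\,t^{\beta-1}+O(t^{\beta-1-\eps}) & \text{if }\beta<1.
\end{cases}
$$
If $\beta>1$ and $\nu(v)\nu(w)=0$, the integral is $O(t^{-\gamma})$ for every $\gamma<\beta$.
\end{theorem}

\begin{theorem}\label{thm:pseudo}
If every horn is a pseudo-sphere, tangent or not, then for all H\"older $v,w$ there is $c>0$ such that
$$
\int v\cdot w\circ\phi^t\,d\nu=\frac{\nu(v)\nu(w)}{|\nu|}+O(e^{-ct}).
$$
\end{theorem}

For a table without horns, Theorem~\ref{thm:pseudo} is the theorem of Baladi, Demers \& Liverani \cite{BDL} for circular scatterers. Mixing rates on other surfaces with a piece of revolution are studied in \cite{BMMW,LMM}. We do not treat infinite horizon, nor observables without compact support on trumpets.

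Section~\ref{sec:map} follows the scheme of Young \cite{Y} and Chernov \cite{Ch,CM}. We go through it in full because at a tangent horn $T$ is only $C^{3/2}$ up to the rim, so the curvature bounds assumed in \cite{Ch} are not available. The main step in Section~\ref{sec:flow} is an estimate in the style of Dolgopyat \cite{Do}. As in \cite{Li,BDL}, cancellation comes from the fact that temporal distance is a symplectic area. We turn this into a bilinear form on small boxes and apply the double large sieve, which needs only H\"older control of the stable and unstable directions. The view of such cancellation as an uncertainty principle is found in \cite{FT,DJ}. Low frequencies are treated by operator renewal theory, with a weak form of the local tail condition of Doney \cite{Don} that is also used in \cite{G11,DN}.

\medskip\noindent{\bf Notation:}
The constants $c,C,\eps>0$ may change from line to line, and $\theta\in(0,1)$ is increased finitely often. We write $x\approx y$ if $c\le x/y\le C$, and $\langle t\rangle=1+|t|$. Birkhoff sums of $h$ over $T$ are denoted by $h_n$, and $\tmin$ is the least distance between two discs in the universal cover.

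\section{Billiard maps for tables with horns}\label{sec:map}

\subsection{The billiard map in line coordinates}

Lift the table to the plane, and consider a disc with center $o$ and radius $r$. An oriented line through a point $q$ is given by its direction $e(\psi)=(\cos\psi,\sin\psi)$ and its impact parameter $p=\langle q-o,e(\psi+\frac\pi2)\rangle$. It meets the disc in a chord of half-length $a=\sqrt{r^2-p^2}$. We let $T$ act on incoming lines, so that
$$
M=\bigsqcup_iM_i,\qquad M_i={\mathbb S}^1\times(-r_i,r_i),\qquad d\mu=d\psi\,dp .
$$

A collision preserves $p$, turns the line by an angle $\Theta(p)$, and lasts a time $S(p)$. At a scatterer, $\Theta=2\arccos(p/r)$ and $S=0$. At a horn, $\Theta$ is odd and $S$ is even, and Clairaut's relation gives, for $p>0$,
\begin{equation}\label{eq:ThS}
\Theta=2\int_p^r\frac{p\,(1-G(\rho))}{\rho\sqrt{\rho^2-p^2}}\,d\rho,\qquad
S=2\int_p^r\frac{\rho\,G(\rho)}{\sqrt{\rho^2-p^2}}\,d\rho .
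\end{equation}
With primes on the data of the next collision,
$$
\psi'=\psi+\Theta(p),\qquad p'=p-\langle o'-o,e(\psi'+\tfrac\pi2)\rangle,\qquad h=S+\Delta-a-a',
$$
where $\Delta=\langle o'-o,e(\psi')\rangle\ge a+a'+\tmin$.

Put $K=d\Theta/dp$. At a horn, $S-2a+p\Theta=2\int_p^r(G-1)\sqrt{\rho^2-p^2}\,d\rho/\rho$ has derivative $\Theta$. Hence $d(S-2a)=-pK\,dp$, and this also holds at a scatterer. Since $d\Delta=(p-p')\,d\psi'$, we obtain the contact identity
\begin{equation}\label{eq:contact}
dh=\alpha-T^*\alpha,\qquad \alpha=p\,d\psi+da .
\end{equation}

At a scatterer, $K=-2/a$. At a horn, substituting $\rho=p/\cos u$ in \eqref{eq:ThS} and differentiating gives
$$
K=\frac{2(G(r)-1)}a+K_1,\qquad K_1=2\int_1^{r/|p|}\frac{|G'(|p|u)|}{\sqrt{u^2-1}}\,du .
$$
By \eqref{eq:G}, $|dK_1/dp|\le C(K_1+1/a)/|p|$. Near the rim, $K_1\approx a$ and $K_1$ is $\frac12$-H\"older. Near $p=0$ we have $c/|p|\le K\le|p|^{-C}$ and $|dK/dp|\le CK/|p|$.

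We divide the range of $p$ into homogeneity \emph{strips} $I$. Near $p=0$ at a horn, we cut at $|p|=2^{-k}$. Near a rim where $K$ is unbounded, we cut at $r-|p|=k^{-4}$, so that $|K|\approx k^2$. Only finitely many further intervals remain. Put $K_I=1+\inf_I|K|$. The estimates above give, for $p_1,p_2\in I$ and some small $\eta>0$,
\begin{gather}
|K(p_1)|\le CK_I,\qquad |K(p_1)-K(p_2)|\le CK_I\,(K_I|p_1-p_2|)^{1/3},\label{eq:strip}\\
\sum_I\big(K_I^{\eta-1}+K_I^\eta|I|\big)<\infty .\label{eq:sum}
\end{gather}

To measure the distance to the singularities, we use the other discs $H''$ with $|o''-o|\le\tau_{\max}+2\max r_i$ and $\Delta''=\langle o''-o,e(\psi')\rangle>0$. Let $p''$ be the impact parameter of the outgoing line with respect to $H''$, and set
$$
D(x)=\min\Big\{\tfrac12\tmin,\ K_I\operatorname{dist}(p,\partial I),\ \min_{H''}\big||p''|-r''\big|\Big\}.
$$
A \emph{cell} is a component of $\{D>0\}$ in the cover $\psi\in\R$, where nearby points are always lifted to nearby points. The map $T$ is $C^1$ on cells. The \emph{itinerary} of a point is its sequence of cells. An \emph{$n$-piece} of a curve is a component of the set where $D\circ T^j>0$ for $0\le j<n$.

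\subsection{Distortion control and growth}

We consider graphs $p=p(\psi)$ with slope $\ell=dp/d\psi$, and measure length $|\cdot|$ along them by $\psi$. The expansion factor of $T$ and the slope of the image are
\begin{equation}\label{eq:slope}
J=|1+K\ell|,\qquad \ell'=\Delta+\frac{\ell}{1+K\ell}.
\end{equation}
The last fraction is the slope of the outgoing lines. We write $J_n$ for the expansion factor of $T^n$. A graph is \emph{unstable} if $\ell\ge a+\tmin$, and \emph{stable} if $\ell\le a$.

Start from the unstable graphs whose slope, and the $\frac13$-H\"older constant of whose slope, are bounded by a large fixed number. The class of \emph{u-curves} is generated from these by taking subarcs, images of pieces and local $C^1$-limits. It contains the segments of slope $\ell_0=\tmin+\max r_i$.

\begin{lemma}\label{lem:dist}
All u-curves are unstable graphs, with uniformly bounded and uniformly $\frac13$-H\"older slope. On them $J\approx K_I$ and $J_n\ge c\Lambda^n$ for some $\Lambda>1$. For $x,y$ in one $n$-piece, $|\log(J_n(x)/J_n(y))|\le C|T^nx-T^ny|^{1/3}$.
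\end{lemma}

\begin{proof}
At a scatterer, $J=2\ell/a-1\ge1+c$ and the outgoing slope is in $(-a,0)$. At a horn, $J\ge1+\tmin K$ and the outgoing slope is in $(0,\min\{\ell,1/K\}]$. So images are unstable.

There are $N_0$ and $K_0>0$ such that one of any $N_0$ consecutive collisions has $|K|\ge K_0$. Indeed, $K$ is small only near tangent rims, so otherwise we would find, in the limit, arbitrarily long segments that miss all open discs. This gives the expansion and the bound on $\ell$, and then $J\approx K_I$.

Let $x,y$ lie in one cell and carry bounded unstable slopes. Suppose that $\delta=K_I|p_x-p_y|+|\psi'_x-\psi'_y|$ is bounded. By \eqref{eq:strip} and \eqref{eq:slope},
\begin{equation}\label{eq:two}
|\ell'_x-\ell'_y|\le\frac{|\ell_x-\ell_y|}{J(x)J(y)}+C\delta^{1/3},\qquad
\Big|\log\frac{J(x)}{J(y)}\Big|\le C\big(|\ell_x-\ell_y|+\delta^{1/3}\big).
\end{equation}
On a u-curve $\delta\le C|Tx-Ty|$. Iterating \eqref{eq:two} and summing a geometric series proves the rest.
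\end{proof}

Reversing the incoming flight defines an involution $\iota$ that conjugates $T$ to $T^{-1}$ and preserves $|d\psi|$. It is smooth off finitely many unstable graphs, and takes stable graphs to unstable ones. So our estimates have counterparts for $T^{-1}$ and stable graphs. By \eqref{eq:slope}, preimages of stable graphs of bounded slope are stable with $|\ell|\le C/K_I$. In particular, $D$ is uniformly Lipschitz along them.

\begin{lemma}\label{lem:cell}
A u-curve $W$ meets at most $C(1+K_I|W\cap I|)$ cells in the strip $I$, and meets each in an interval. On this interval $D$ is a uniformly Lipschitz function of $\psi'$, and $\{D\ge\delta\}$ is a subinterval whose complement has a $T$-image of length at most $C\delta$.
\end{lemma}

\begin{proof}
Along $W$ the coordinate $p$ is monotone, and $K_I|dp|\approx|d\psi'|$. If $||p''|-r''|\le\frac12\tmin$, then $\Delta''\ge a+\frac12\tmin$. As the outgoing slope exceeds $-a$, this gives $\frac12\tmin\le dp''/d\psi'\le C$.

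In outgoing coordinates, the sets $p''=\pm r''$ are arcs joining $p=-r$ to $p=r$, finitely many per period of $\psi'$. Each arc separates the cover and can be crossed in one direction only. The assertions follow.
\end{proof}

Let $Z_n(W)=\sum_\omega\sup_\omega J_n^{-1}$, where the sum is over the $n$-pieces $\omega$ of $W$. By Lemma~\ref{lem:cell},
\begin{equation}\label{eq:Z1}
Z_1(W)\le C\sum_{I\cap W\ne\emptyset}K_I^{-1}+C|W|\le C .
\end{equation}

\begin{lemma}\label{lem:growth}
For every u-curve $W$, $n\ge1$ and $\delta>0$,
$$
Z_n(W)\le C(\theta^n+|W|),\qquad |\{x\in W:D(T^{n-1}x)<\delta\}|\le C\delta,\qquad \int_WJ_n^\eta\le C^n .
$$
\end{lemma}

\begin{proof}
Call a strip \emph{tame} if $K_I\le K_*$, and call a piece tame if it uses only tame strips. We claim that $W$ has at most $CN$ tame $N$-pieces, if $|W|$ is small enough in terms of $N$ and $K_*$.

Follow $W$ in the plane as a pencil of rays, discarding each ray as soon as it uses a strip that is not tame. The pencil stays tiny. So it encounters discs one at a time, and every surviving ray has had $N$ collisions after $CN$ encounters. At each encounter $p$ ranges over a tiny interval. What remains after discarding is an interval on which $\Theta$, extended by zero for $|p|\ge r$, is $C^1$. This is because a rim is either tangent, or bordered on the inside by discarded strips. Hence the pencil remains a connected dispersing $C^1$ family. By Lemma~\ref{lem:cell} it gains at most $C$ cut points per encounter, which proves the claim.

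Split the other pieces according to the first strip that is not tame, and use \eqref{eq:Z1}. This gives
$$
Z_N(W)\le CN\Lambda^{-N}+C^N\Big(\sum_{K_I>K_*}K_I^{-1}+K_*^N|W|\Big).
$$
Choosing $N$, then $K_*$, and then a bound on $|W|$, we get $Z_N(W)\le\frac12$ for short curves. Subdividing gives $Z_N(W)\le\frac12+C|W|$ for all u-curves. By bounded distortion, $Z_{n+N}(W)\le\frac12Z_n(W)+C|W|$, and the first bound follows.

The second bound follows from the first and Lemma~\ref{lem:cell}. Finally, $\sum_\omega\sup_\omega J_n^{\eta-1}$ is bounded for $n=1$ by \eqref{eq:sum}, so it is at most $C^n$ in general. It dominates $c\int_WJ_n^\eta$, because u-curves have bounded length.
\end{proof}

Put $\lambda=\Lambda^{-1/2}$, and call $x$ \emph{regular} if $\inf_{n\ge0}\lambda^{-n}D(T^nx)>0$. By Lemma~\ref{lem:growth}, almost every point of every u-curve is regular.

\begin{lemma}\label{lem:hol}
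\begin{itemize}
\item[(a)] If $x$ is at distance $r_0$ from the ends of a u-curve, then the image of its $n$-piece extends at least $c\min\{\Lambda^nr_0,\min_{j<n}\Lambda^{n-j}D(T^jx)\}$ to both sides of $T^nx$.
\item[(b)] A regular point $x$ is the center of a stable graph $W^s(x)$ of radius $r^s(x)=c\inf_n\Lambda^nD(T^nx)$, whose points share the itinerary of $x$. For $y\in W^s(x)$, both $|T^nx-T^ny|$ and $|D(T^nx)-D(T^ny)|$ are at most $C\Lambda^{-n}|x-y|$. These stable manifolds neither cross nor branch.
\item[(c)] The stable holonomy $x\mapsto y$ between two u-curves is absolutely continuous, with Jacobian
$$
\prod_{j\ge0}\frac{J(T^jx)}{J(T^jy)}=\exp O\big(|x-y|^{1/3}+|\ell_x-\ell_y|\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:cell}, a cut made at step $j$ is at distance at least $cD(T^jx)$ from $T^{j+1}x$. This distance is then expanded.

(b) Pull back a horizontal segment through $T^nx$, argue in the same way, and pass to a $C^1$-limit. Distinct points of a u-curve cannot share their itinerary, by Lemma~\ref{lem:cell} and expansion. This prevents crossing and branching.

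(c) The bound on the product follows from \eqref{eq:two}, where now $\delta\le C\Lambda^{-j}|x-y|$ at step $j$. By (a), for large $n$ there is an interval $\omega_n\ni x$ whose $T^n$-image has center $T^nx$ and radius $\Lambda^{-3n/4}$, and there is room for twice that radius around $T^ny$. At time $n$ the holonomy moves points by $O(\Lambda^{-n})$ only. So it maps $\omega_n$ into an interval of length $(1+o(1))|\omega_n|J_n(x)/J_n(y)$. Covering by such intervals, in both directions, proves (c).
\end{proof}

By Lemma~\ref{lem:growth}, the points of a u-curve with $r^s<\delta$ have total length at most $C\delta$. The same holds for unstable manifolds along straight stable graphs, the discontinuities of $\iota$ costing only another $C\delta$.

\begin{prop}\label{prop:erg}
$(T^m,\mu)$ is ergodic for every $m\ge1$.
\end{prop}

\begin{proof}
We use Sina\u{\i}'s version of Hopf's argument, cf.\ \cite[Chapter 6]{CM}. Let $g$ be the Birkhoff average, for $T^m$, of a uniformly continuous function. It is constant on stable manifolds, and almost everywhere constant on almost every unstable manifold.

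Let $D(T^nx)>0$ for all $n\ge0$. Take $A$ large, and then $N$ large. In a small neighborhood of $x$, the functions $D\circ T^n$, $n\le N$, are bounded below. By the time reversal of \eqref{eq:two}, all stable manifolds there have slope within $A^{-2}$ of a fixed $\ell^s$. Consider parallelograms in this neighborhood with long sides of slope $\ell^s$ and length $A\delta$, and short sides of slope $\ell_0$ and length $\delta$, for small $\delta$.

On each segment parallel to the long sides, all points outside a set of length $C\delta$ lie on unstable manifolds that join the long sides. So these manifolds fill $90\%$ of the parallelogram. On the central segment parallel to the short sides, the points with $r^s<CA\delta$ have length at most $\sum_{n>N}CA\delta\Lambda^{-n}\le\delta/10$. So a set of stable manifolds of positive measure meets all those unstable manifolds. By Lemma~\ref{lem:hol}(c), $g$ is constant on $90\%$ of the parallelogram. Comparing overlapping parallelograms and letting $\delta\to0$, we see that $g$ is almost everywhere constant near $x$.

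The same holds if the backward orbit of $x$ is nonsingular. The remaining points are intersections of countably many stable graphs with countably many unstable ones. They form a countable set, which cannot disconnect $M_i$. So each $M_i$ lies in one ergodic component $[i]$ of $T^m$.

Take a flight from some $H_i$ to some $H_k$ that is tangent to exactly one disc $H_j$ on its way. Perturbing it gives $[j]=T[i]=[k]=T[j]$. Hence no flight leads from the discs of $[j]$ to other discs. If other discs existed, a shortest segment between the two families would be such a flight. So $[j]=M$.
\end{proof}

\subsection{Building the Young tower}

For small $\delta$, the set $\Gamma=\{x:D(T^nx)\ge\delta\lambda^{|n|}\text{ for all }n\in\Z\}$ has positive measure. Let $x_0$ be a density point of $\Gamma$, both for area and along the line of slope $\ell_0$. Fix $\eps_0\ll\delta_1\ll\delta$, and let $\Omega$ be the closed segment of that line with center $x_0$ and length $\eps_0$. Put
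$$
\Omega_n=\{x\in\Omega:D(T^jx)\ge\delta\lambda^j\text{ for }0\le j<n\},\qquad Y=\bigcap_n\Omega_n .
$$
Then $|Y|>0$. By Lemma~\ref{lem:cell}, $\Omega_n$ meets each $n$-piece in an interval, possibly empty.

For $y\in Y$, let $\gamma^s(y)$ be the part of $W^s(y)$ of radius $\delta_1$. Along it, $D\circ T^j$ differs from $D(T^jy)$ by at most $\frac12\delta\lambda^j$. A u-curve $W$ is \emph{crossing} if its center is within $\eps_0$ of $x_0$ and its radius is $C_1\eps_0$. Here $C_1$ is so large that $W$ meets every $\gamma^s(y)$. Let $W_\infty$ be the set of these intersection points, so $|W_\infty|\ge c|Y|$. Let $W_k$ be the union, over the $k$-pieces of $W$, of the convex hull of $W_\infty$ in that piece.

\begin{lemma}\label{lem:gap}
$|W_k\setminus W_\infty|\le C\lambda^k$ for every crossing curve $W$.
\end{lemma}

\begin{proof}
Let $z$ lie between $z_1,z_2\in W_\infty$ in one $k$-piece, with $z_i\in\gamma^s(y_i)$. By Lemma~\ref{lem:cell}, $D(T^jz)\ge\frac12\delta\lambda^j$ for $j<k$. Suppose that $D(T^jz)\ge2\delta\lambda^j$ for all $j\ge k$. Then $r^s(z)\ge c\delta$, so $W^s(z)$ meets $\Omega$ at a point $y$ between $y_1$ and $y_2$. These two points lie in one $k$-piece, so $y\in\Omega_k$. Also $D(T^jy)\ge\delta\lambda^j$ for $j\ge k$. Thus $y\in Y$ and $z\in W_\infty$. By Lemma~\ref{lem:growth}, the points $z$ for which the supposition fails have length $O(\lambda^k)$.
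\end{proof}

\begin{lemma}\label{lem:cross}
For every $\eps_1>0$ there are $N_1$ and $\eps_2>0$ with the following property. Every u-curve of length at least $\eps_1$ contains an interval $\omega$ with $|\omega|\ge\eps_2$ such that, for some $n\le N_1$, the curve $T^n\omega$ is crossing and $D\circ T^j\ge\eps_2$ on $\omega$ for $j<n$.
\end{lemma}

\begin{proof}
The u-curves of length $\eps_1$ are precompact in $C^1$, and the conclusion is stable under perturbation. So it suffices to treat one curve $W$.

Consider points $x^*\in W^s(x)$, with $x\in W$ regular, that are so close to $x$ that $D(T^jx)\ge\frac12D(T^jx^*)$ for all $j$. By Lemma~\ref{lem:hol} they fill a set of positive area. By ergodicity, one of them enters $\Gamma$ within distance $\eps_0/2$ of $x_0$ at arbitrarily large times $n$. By Lemma~\ref{lem:hol}(a), the image of the $n$-piece of $x$ then extends $c\delta>C_1\eps_0$ to both sides of $T^nx$.
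\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $n_0$ be large. Suppose that $n\ge n_0$, that $\omega\subset\Omega_n$ is an interval, and that $W=T^n\omega$ is crossing. Then the \emph{return set} $\omega\cap T^{-n}W_\infty$ lies in $Y$, since $\frac12\delta\lambda^j\ge\delta\lambda^{n+j}$. On it we put $\sigma=n$, and let $F$ be $T^n$ followed by the holonomy to $\Omega$. Then $F$ maps the return set bijectively onto $Y$, and $T^\sigma\gamma^s(y)\subset\gamma^s(Fy)$. We now partition $Y$, modulo a null set, into return sets $Y_j$.

A \emph{state} is a pair $(\omega,n)$, where $\omega\subset\Omega_n$ is an interval. The initial states are the components of $\Omega_{n_0}$. The \emph{ready time} of a state is $t=n+\lceil C\log(C/|T^n\omega|)\rceil$. By Lemma~\ref{lem:growth}, the components $\omega'$ of $\omega\cap\Omega_t$ satisfy
$$
\sum_{\omega'}\sup_{\omega'}J_t^{-1}\le C|\omega| .
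$$
Discard $\omega\setminus\Omega_t$. For a small fixed $\eps_1$, the components with $|T^t\omega'|<\eps_1$ have total length at most $\frac12|\omega|$. In each other component, Lemma~\ref{lem:cross} provides an interval $\omega''$ and a time $n'\le t+N_1$ such that $W=T^{n'}\omega''$ is crossing. If $\delta\lambda^{n_0}\le\eps_2$, then $\omega''\subset\Omega_{n'}$. Remove its return set. Up to a null set, the rest of $Y\cap\omega$ is covered by the following new states:
\begin{itemize}
\item the short components $\omega'$, and the components of $\omega'\setminus\omega''$, at time $t$;
\item the preimages of the components of $W\setminus W_0$, at time $n'$;
\item for $k\ge0$, the preimages of the at most two intervals of $W_k\setminus W_{k+1}$ in each $(k+1)$-piece of $W$, intersected with $\Omega_{n'+k+1}$, at time $n'+k+1$.
\end{itemize}
Their total length is at most $(1-c)|\omega|$.

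For any family of states $(\tilde\omega,\tilde n)$, the Cauchy--Schwarz inequality gives
$$
\sum|\tilde\omega|\,|T^{\tilde n}\tilde\omega|^{-1/2}\le\Big(\sum|\tilde\omega|\Big)^{1/2}\Big(\sum\sup_{\tilde\omega}J_{\tilde n}^{-1}\Big)^{1/2}.
$$
This is $O(|\omega|)$ for the first two kinds. For the third kind and given $k$, it is $O(\lambda^{k/2}|\omega|)$ by Lemmas~\ref{lem:growth} and \ref{lem:gap}. So the new ready times $\tilde t$ satisfy $\sum|\tilde\omega|e^{c(\tilde t-t)}\le C|\omega|$. The initial ready times have an exponential moment for the same reason. Considering $k$ rounds of this procedure, we get
$$
|\{y\in Y:\sigma>n\}|\le(1-c)^k+C^ke^{-cn}.
$$
With $k$ a small multiple of $n$, this is an exponential tail.

Give $Y$ the metric $\theta^{s(y,y')}$, where $s$ is the separation time for $F$ and $\{Y_j\}$. Points that are not separated by time $k$ have a common itinerary for at least $kn_0$ steps. Use Lemma~\ref{lem:dist}, and split the product in Lemma~\ref{lem:hol}(c) at half of the common time. This shows that the logarithm of the Jacobian of $F$ is Lipschitz on each $Y_j$, uniformly in $j$. So $F$ is a full branch Gibbs--Markov map. It preserves a probability $\PP$ with a log-Lipschitz density $\varrho$, see \cite{AD}.

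For a word $\bi$ of length $n$, let $y\mapsto\bi y$ be the corresponding inverse branch of $F^n$, and let $\sigma_\bi$ be its total return time. The points
$$
z_\bi(y)=T^{\sigma_\bi}(\bi y)\in\gamma^s(y),\qquad y\in Y,
$$
lie on one u-curve $W_\bi$. Let $(\Sigma,f,\PP)$ be the two-sided shift extending $F$. If $\xi\in\Sigma$ has future $y$, define $\pi\xi=\lim z_\bi(y)$, where $\bi$ runs through the final segments of the past of $\xi$. Then $\pi\circ f=T^\sigma\circ\pi$. The leaves $\gamma^s(y)$ and the limits of the curves $W_\bi$ form the hyperbolic product set of a Young tower with return time $\sigma$.

It remains to identify the measure. The left-hand side of
\begin{equation}\label{eq:proj}
\sum_{j\ge0}T^j_*\pi_*\big(\PP|_{\{\sigma>j\}}\big)=\varkappa\,\mu
\end{equation}
is finite, invariant and ergodic. Its generic points include $\gamma^s(y)$ for almost every $y\in Y$, and so have positive area. By Proposition~\ref{prop:erg}, \eqref{eq:proj} holds for some $\varkappa>0$.
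\end{proof}

\section{The billiard flow}\label{sec:flow}

From now on every horn is a trumpet or a pseudo-sphere. We regard functions on $M$ as functions on $\Sigma$ through $\pi$, and write $\E$ for expectation under $\PP$. Joining points by a stable and an unstable arc and using \eqref{eq:contact}, we get two facts. If $\xi,\xi'$ agree in the coordinates $|j|\le k$, then their values of $T^j$ and $h_j$, for $j\le\sigma$, differ by $O(\theta^k)$. On a cylinder $\bi$, each $h_j$ with $j\le\sigma_\bi$ varies by $O(1)$.

For $z\in\gamma^s(y)$, let $\chi(z)=\int_y^z\alpha$, taken along $\gamma^s(y)$. Put $\bar h(y)=h_\sigma(y)+\chi(T^\sigma y)$ for $y\in Y$. By \eqref{eq:contact},
$$
h_\sigma=\bar h+\chi-\chi\circ f\quad\text{on }\Sigma .
$$
The function $\bar h$ is positive, since $\chi=O(\delta_1)$. By \eqref{eq:contact} and Stokes' theorem, it is Lipschitz on each $Y_j$, uniformly in $j$. By \eqref{eq:proj}, $m:=\E\bar h=\varkappa|\nu|$. We write $\bar h_n$ and $\sigma_n$ for Birkhoff sums over $f$.

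\subsection{Sojourn times}

On a trumpet, $G=\beta^{-1}\rho^{-1-1/\beta}+O(1)$. So \eqref{eq:ThS} gives
\begin{equation}\label{eq:S}
S=s_\beta|p|^{-1/\beta}+O(1),\qquad\text{since}\quad s_\beta=\frac2\beta\int_1^\infty\frac{u^{-1/\beta}\,du}{\sqrt{u^2-1}} .
\end{equation}
Near $p=0$ we also have $K\approx|p|^{-2-1/\beta}$. On a pseudo-sphere, $S=2R\log(1/|p|)+O(1)$. Since $h=S+O(1)$, this proves the tail formula in Theorem~\ref{thm:trumpet}.

\begin{lemma}\label{lem:local}
In the setting of Theorem~\ref{thm:trumpet}, let $\gamma<\beta$, $k\ge1$ and $t\ge2$. Then:
\begin{itemize}
\item[(a)] $\E\big[\sigma_k^2\,;\ |h_{j'}-h_j-t|\le1\text{ for some }j\le j'\le\sigma_k\big]\le Ck^Ct^{-1-\gamma}$.
\item[(b)] $\PP(\bar h>t)=\varkappa Bt^{-\beta}+O(t^{-\beta-\eps})$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $u$, the set $E_u=\{u\le h\le u+1\}$ lies in boundedly many horizontal bands of width $O(u^{-1-\beta})$. These meet boundedly many strips, each with $K_I^{-1}=O(u^{-1-\beta})$. By \eqref{eq:Z1}, the part of any u-curve in these bands has $Z_1=O(u^{-1-\beta})$. Apply this alternately with $Z_n\le C$, and foliate $M$ by u-curves. For $j_1<\dots<j_l$ we obtain
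\begin{equation}\label{eq:dec}
\mu\Big(\bigcap_{i=1}^lT^{-j_i}E_{u_i}\Big)\le C^l\prod_{i=1}^lu_i^{-1-\beta}.
\end{equation}

(a) We first show that $\mu(|h_n-t|\le1)\le Cn^Ct^{-1-\beta}$. Call a term of $h_n$ \emph{big} if it exceeds $u_0=C'n^{1/\beta}$. We may assume $t\ge4nu_0$. If there are $l$ big terms, then the sum of their integer parts is within $2nu_0$ of $t$. So the largest integer part is at least $t/2l$, and it takes $O(nu_0)$ values once the others are given. By \eqref{eq:dec}, the measure is at most
$$
\sum_{l\ge1}(Cn)^l\,l\,nu_0\,(2l/t)^{1+\beta}\,(Cu_0^{-\beta})^{l-1}\le Cn^2u_0\,t^{-1-\beta},
$$
provided $C'$ is large. On $\{\sigma_k\le k(\log t)^2\}$ we now use $\pi_*\PP\le\varkappa\mu$ and sum over $j,j'$. The complement contributes $O(k^Ce^{-c(\log t)^2})$.

(b) Put $N=(\log t)^2$. By \eqref{eq:dec}, the event that $\sigma>N$, or that two of the first $N$ terms $h\circ T^j$ exceed $t^{3/4}$, has probability $O(N^2t^{-3\beta/2})$. Off this event,
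$$
\#\{j<\sigma:h\circ T^j>t+C\}\le1_{\{\bar h>t\}}\le\#\{j<\sigma:h\circ T^j>t-Nt^{3/4}-C\}.
$$
Take expectations, using \eqref{eq:proj} and the tail of $h$.
\end{proof}

\subsection{Cancellation at high frequencies}

Let $L$ be the transfer operator of $(F,\PP)$, and put $L_sg=L(e^{-s\bar h}g)$. On Lipschitz functions we use the norms $\|g\|_b=|g|_\infty+|g|_\theta/\langle b\rangle$, where $|g|_\theta$ is the Lipschitz constant. We need the following standard facts \cite{AD}:
\begin{equation}\label{eq:LY}
\|L^ng-\E g\|_0\le Ce^{-cn}\|g\|_0,\qquad |L_{ib}^ng|_\theta\le C\langle b\rangle|g|_\infty+C\theta^n|g|_\theta .
\end{equation}
Moreover, $L_{ib}$ is continuous in $b$. Its spectral radius is less than $1$, unless $e^{-ib\bar h}g=z\,g\circ F$ for some constant $z$ and Lipschitz $g$ with $|z|=|g|=1$.

\begin{prop}\label{prop:dolg}
There are $\eps,C_2>0$ such that $\|L_{ib}^n\|_b\le|b|^{-\eps}$ for all large $|b|$ and all $n\ge C_2\log|b|$. Consequently, for each $b_0>0$,
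$$
\|L_{ib}^n\|_b\le C\langle b\rangle^Ce^{-cn}\qquad\text{for all }|b|\ge b_0,\ n\ge0 .
$$
\end{prop}

The proof rests on the fact that, at most places, the leaves are almost straight and parallel on small scales.

\begin{lemma}\label{lem:flat}
There is $\eta_1\in(0,\frac13]$ such that the following holds for small $r>0$ and $\zeta=r^{\eta_1}$. Every $z$ outside a set of measure $C\zeta$ has an unstable slope $\ell^u$ and a stable slope $\ell^s$ such that, within distance $Cr$ of $z$:
\begin{itemize}
\item every stable manifold has slope $\ell^s+O(\zeta)$;
\item every $W_\bi$, with $\bi$ of length at least $\log(1/r)$, has slope $\ell^u+O(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=\lfloor c_1\log(1/r)\rfloor$. By Lemma~\ref{lem:growth} and invariance of $\mu$, outside a set of measure $Cke^{-k}$ we have
$$
D(T^jz)\ge e^{-k}\ \text{ for }|j|\le k,\qquad\prod_{|j|\le k}K_I(T^jz)\le e^{Ck}.
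$$
On a cell, $T$, its inverse and $D$ have local Lipschitz constants $CK_I$. So if $c_1$ is small, all points within $Cr$ of $z$ follow the same cells as $z$ for $|j|\le k$, with $\delta\le r^{1/2}$ in \eqref{eq:two}. Apply \eqref{eq:two} $k$ times forward from time $-k$, and its time reversal $k$ times backward from time $k$. The slopes agree up to $O(\Lambda^{-2k}+r^{1/6})$.
\end{proof}

We also use the double large sieve of Bombieri \& Iwaniec \cite[Lemma 2.4]{BI}, in integral form. Let $m_1,m_2$ be finite measures, let $x_1,x_2$ be real functions bounded by $Cr$, and let $|g_1|,|g_2|\le1$. If $|b|r^2\ge1$, then
\begin{equation}\label{eq:sieve}
\Big|\iint e^{ibx_1x_2}g_1g_2\,dm_1dm_2\Big|^2\le C|b|r^2\prod_{i=1,2}(m_i\times m_i)\Big\{|x_i-x_i'|\le\frac1{|b|r}\Big\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:dolg}]
Define $r$ by $|b|r^2=\zeta^{-1/2}$, where $\zeta=r^{\eta_1}$. Take $n=\lceil C\log|b|\rceil$ with $C$ large, so that $\theta^n\le|b|^{-3}$. We have $L_{ib}^ng(y)=\sum_\bi\cK(\bi,y)\,g(\bi y)$, where
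$$
\cK(\bi,y)=P_\bi(y)\,e^{-ib\bar h_n(\bi y)},\qquad P_\bi(y)=\frac{\varrho(\bi y)}{\varrho(y)\,(F^n)'(\bi y)}\approx\PP(\bi).
$$
If $\|g\|_b\le1$, then $g(\bi y)$ is independent of $y$ up to $O(|b|^{-2})$. So to bound $L_{ib}^ng$ in $L^1$, it suffices to bound
$$
\sum_\bi\int_Y\cK(\bi,y)\,g_1(\bi)\,g_2(y)\,d\PP(y)\qquad\text{for }|g_1|,|g_2|\le1 .
$$

The measure $P_\bi(y)\,d\PP(y)$ on pairs $(\bi,y)$ is the joint law of the recent past and the future of $\xi\in\Sigma$. It is comparable to the product of its marginals. Also $z_\bi(y)$ is within $C\theta^n$ of $\pi\xi$. So \eqref{eq:proj} gives
\begin{equation}\label{eq:area}
\PP(z_\bi(y)\in Q)\le C\mu(Q)\quad\text{for all squares $Q$ of side at least }1/|b| .
\end{equation}

Insert a smooth partition of unity at scale $r$, evaluated at $z_\bi(y)$. It has $O(r^{-2})$ members $\varphi$. By \eqref{eq:area}, those supported in the exceptional set of Lemma~\ref{lem:flat} contribute $O(\zeta)$ in total.

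Fix one of the other members. Restrict $\bi$ and $y$ to the words and points that occur in some pair with $z_\bi(y)\in\operatorname{supp}\varphi$, and choose one such pair $(\bi_0,y_0)$. By transversality, all the points $z_\bi(y)$ then lie within $Cr$ of $z_{\bi_0}(y_0)$. Take area preserving affine coordinates centered there, with axes of slopes $\ell^u$ and $\ell^s$. Let $x_1(y)$ be the first coordinate of $z_{\bi_0}(y)$, and $x_2(\bi)$ the second coordinate of $z_\bi(y_0)$. By Lemma~\ref{lem:flat},
\begin{equation}\label{eq:prod}
z_\bi(y)=(x_1(y),x_2(\bi))+O(\zeta r).
\end{equation}

Now $\bar h_n(\bi y)=h_{\sigma_\bi}(\bi y)+\chi(z_\bi(y))$, and the cylinder $\bi$ has diameter $O(\theta^n)$. By \eqref{eq:contact},
$$
\bar h_n(\bi y)-\bar h_n(\bi y_0)-\bar h_n(\bi_0y)+\bar h_n(\bi_0y_0)=\oint\alpha+O(\theta^n),
$$
where the loop runs along $W_{\bi_0}$, $\gamma^s(y)$, $W_\bi$ and $\gamma^s(y_0)$. By Stokes' theorem and Lemma~\ref{lem:flat}, the loop integral is $\pm x_1x_2+O(\zeta r^2)$.

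The weights $P_\bi(y)$ almost factorize as well. The Jacobian $(F^n)'(\bi y)$ is the product of $J_{\sigma_\bi}(\bi y)$ and the Jacobian of the holonomy from $W_\bi$ to $\Omega$. Replacing $y$ by $y_0$ changes the first factor, and also $\varrho(\bi y)$, by a factor $1+O(\zeta)$, using Lemma~\ref{lem:dist}. Replacing $\bi$ by $\bi_0$ changes the second factor by $1+O(\zeta)$, using Lemmas~\ref{lem:hol}(c) and \ref{lem:flat}. Since $|b|\zeta r^2=\zeta^{1/2}$, we conclude that
$$
\cK(\bi,y)=\cK(\bi,y_0)\,\frac{\cK(\bi_0,y)}{\cK(\bi_0,y_0)}\,e^{\pm ibx_1(y)x_2(\bi)}\big(1+O(\zeta^{1/2})\big).
$$

By \eqref{eq:prod} we may replace $\varphi(z_\bi(y))$ by $\varphi(x_1,x_2)$, with error $O(\zeta)$. Fourier inversion writes the latter as an average of products of unimodular functions of $x_1$ and of $x_2$, with bounded total weight. So, up to an error $O(\zeta^{1/2}r^2)$, the contribution of $\varphi$ is an average of forms \eqref{eq:sieve}, with $m_1,m_2$ the restricted marginals.

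The resolution in \eqref{eq:sieve} is $l=1/(|b|r)=\zeta^{1/2}r\ge\zeta r$. So \eqref{eq:area} and \eqref{eq:prod} give, for all intervals $I_1,I_2$ of length $2l$,
$$
m_1(x_1\in I_1)\,m_2(x_2\in I_2)\le Cl^2 .
$$
Likewise, the product of the total masses is $O(r^2)$. Hence \eqref{eq:sieve} is at most $C|b|r^2\cdot r^2l^2=C\zeta^{1/2}r^4$. Summing over $\varphi$, we get $\|L_{ib}^ng\|_{L^1}\le C\zeta^{1/4}$, which is a negative power of $|b|$.

By \eqref{eq:LY}, $|L_{ib}^{2n}g|\le L^n|L_{ib}^ng|\le C\zeta^{1/4}+Ce^{-cn}|b|$. After $n$ further steps, the same bound holds in $\|\cdot\|_b$. The powers of $L_{ib}$ are uniformly bounded in this norm, so the first assertion follows.

If $e^{-ib\bar h}g=z\,g\circ F$ for some $b\ne0$, then $g^j$ solves the same equation with $jb$ and $z^j$. This contradicts the first assertion for large $j$. So the spectral radius is less than $1$ for all $b\ne0$, and the second assertion follows by iteration and compactness.
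\end{proof}

\subsection{The correlation function}\label{sec:corr}

Let $v,w$ be H\"older with compact support. Put $\tilde v(\xi,u)=v(\phi^{u+\chi}\pi\xi)$ if $0\le u+\chi<h_\sigma$, and $\tilde v=0$ otherwise. Define $\tilde w$ likewise. By \eqref{eq:proj}, for $t>0$,
$$
\varkappa\int v\cdot w\circ\phi^t\,d\nu=\sum_{n\ge0}\cC_n(t),\qquad
\cC_n(t)=\E\int\tilde v(\xi,u)\,\tilde w(f^n\xi,u+t-\bar h_n)\,du .
$$
An orbit meets the supports only within bounded time of entering or leaving a disc. So $\tilde v$ and $\tilde w$ vanish unless $u$ is within $C$ of some $h_j$ with $0\le j\le\sigma$. During these times the position is a H\"older function of the incoming or outgoing line. Hence, if $\xi,\xi'$ agree in the coordinates $|j|\le k$,
\begin{equation}\label{eq:obs}
\int|\tilde v(\xi,u)-\tilde v(\xi',u+u')|\,du\le C\sigma\,(\theta^k+|u'|^{\eps}),
\end{equation}
and similarly for $\tilde w$.

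Fix $k\ge1$. Let $\tilde w_k$ be the conditional expectation of $\tilde w$ given the coordinates $j\ge-k$. Let $\cC$ be the sum $\sum_{n\ge2k}\cC_n$ with $\tilde w$ replaced by $\tilde w_k$. For a given argument of $\tilde w$, at most one $n$ makes the factor $\tilde v$ nonzero. So \eqref{eq:obs} shows that $\cC$ is bounded and H\"older, uniformly in $k$, and that
\begin{equation}\label{eq:approx}
\sup_t\Big|\cC(t)-\sum_{n\ge2k}\cC_n(t)\Big|\le C\theta^k .
\end{equation}

In $\cC$ we may replace $\tilde v$ by its conditional expectation $\bar v$ given the future. By bounded distortion and \eqref{eq:obs}, the map $y\mapsto\bar v(y,\cdot)\in L^1(\R)$ is Lipschitz on $Y_j$ with constant $C\sigma$. The Laplace transform of $\cC$ is
\begin{gather*}
\hat\cC(s)=\sum_{j\ge0}\E[L_s^jv_s\cdot w_s],\\
v_s=L^k\int e^{-s(\bar h_k-u)}\,\bar v(\cdot,u)\,du,\qquad
w_s=\int e^{-s(\bar h_k+u)}\,\tilde w_k(f^k\cdot,u)\,du .
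\end{gather*}
By Proposition~\ref{prop:dolg}, the series also converges locally uniformly for $s=ib\ne0$. It represents the Fourier transform of $\cC$ away from zero.

Near $s=0$, the operator $A_s=(I-L_s+\E)^{-1}$ exists by \eqref{eq:LY}. Inverting the rank one perturbation gives
\begin{equation}\label{eq:rank}
\hat\cC(s)=\E[A_sv_s\cdot w_s]+\frac{\cN(s)}{\Xi(s)},
\end{equation}
where $\cN(s)=\E[A_sv_s]\,\E[A_s1\cdot w_s]$ and $\Xi(s)=1-\E A_s1$. We have $\cN(0)=\varkappa^2\nu(v)\nu(w)$. Using $A_s1=1-A_s(1-L_s1)$ and $\E A_0=\E$, we find
\begin{equation}\label{eq:Xi}
\Xi(s)=1-\E e^{-s\bar h}+\E\big[(A_s-A_0)(1-L_s1)\big].
\end{equation}

\subsection{Pseudo-spheres}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
Here $h\le C+C\log K_I$. So Lemma~\ref{lem:growth} gives $\int e^{ch_n}d\mu\le C^n$. With the tail of $\sigma$, this shows that $\bar h$ has an exponential moment. Hence $L_s$ is analytic in a strip $|\operatorname{Re}s|\le c$, where $\|L_s^n\|_b\le C^n$ for $|\operatorname{Im}s-b|\le1$.

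For large $|b|$, take $n=\lceil C_2\log2|b|\rceil$. Apply the two-constants theorem to $L_s^n$ on the two half-discs centered at $ib$. Its norm is $O(|b|^{-\eps})$ on their common diameter, and at most $|b|^C$ elsewhere. So it is at most $\frac12$ in a narrower strip, and there $\|(I-L_s)^{-1}\|_b\le|b|^C$. For bounded $b$, we use Proposition~\ref{prop:dolg}, \eqref{eq:rank} and $\Xi(s)=ms+O(s^2)$. Thus the only singularity of $\hat\cC$ in some strip $|\operatorname{Re}s|\le c$ is at most a simple pole at $0$, with residue $\cN(0)/m$.

Given $t$, take $k=\lceil\delta t\rceil$ with $\delta$ small. Cut off $v$ and $w$ smoothly at depth $\delta^2t$ in the horns, which makes an exponentially small error. Because the curvature is bounded, the constants in Section~\ref{sec:corr} become $O(e^{C\delta^2t})$. So \eqref{eq:approx} is still exponentially small. The terms with $n<2k$ are at most
$$
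C\,\E[\bar h\,;\ \bar h_{2k}\ge t-C]\le C^ke^{-ct}.
$$
As $\cC$ is H\"older, convolving it with a smooth bump of width $e^{-\delta t}$ makes another exponentially small error. In the strip, $\|v_s\|_b$ and $\|w_s\|_{L^1}$ are $O(e^{C\delta t})$. So we can move the inversion contour of the convolution to $\operatorname{Re}s=-c$. This gives $\cN(0)/m+O(e^{C\delta t-ct})$. Finally, $\cN(0)/m=\varkappa\,\nu(v)\nu(w)/|\nu|$.
\end{proof}

\subsection{Torricelli's trumpets}

\begin{proof}[Proof of Theorem~\ref{thm:trumpet}]
Take $k=\lceil(\log t)^2\rceil$, and a non-integer $\gamma<\beta$ close to $\beta$. Below, implied constants may contain a fixed power of $k$. This is absorbed by an arbitrarily small change of the exponents.

\medskip\noindent\emph{Step 1: Reduction to low frequencies.}
Let $\Pi_\delta$ be the Fourier multiplier with symbol $\varphi_0(b/\delta)$, where $\varphi_0\in C_c^\infty(\R)$ is even and equals $1$ near $0$. By Lemma~\ref{lem:local}(a), the terms with $n<2k$ contribute $O(t^{-1-\gamma})$. As $\cC$ is H\"older, $\cC-\Pi_{t^C}\cC=O(t^{-1-\gamma})$ for large $C$. Since $v_{ib}$ contains the factor $L_{ib}^{k-1}$, Proposition~\ref{prop:dolg} gives $(\Pi_{t^C}-\Pi_{\delta_0})\cC=O(t^{C'}e^{-ck})$ for any fixed small $\delta_0$. With \eqref{eq:approx},
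\begin{equation}\label{eq:low}
\varkappa\int v\cdot w\circ\phi^t\,d\nu=\Pi_{\delta_0}\cC(t)+O(t^{-1-\gamma}).
\end{equation}

\medskip\noindent\emph{Step 2: A symbol calculus.}
Consider Banach space valued functions $\Phi$ on a punctured neighborhood of $b=0$. We write $\Phi\in\cS^\kappa_q$ if, for each $\varphi\in C_c^\infty(\R\setminus\{0\})$, all small $\delta>0$ and all $\tau\in\R$,
$$
\Big\|\int e^{ib\tau}\varphi(b)\,\Phi(\delta b)\,db\Big\|\le C_\varphi\,\delta^\kappa\langle\tau\rangle^{-q}.
$$
Smooth functions lie in $\cS^0_q$, and $(ib)^\kappa\in\cS^\kappa_q$.

For $q>1$, the weight $\langle\tau\rangle^{-q}$ is stable under convolution. So $\cS_q^\kappa\cS_q^{\kappa'}\subset\cS_q^{\kappa+\kappa'}$. If $\kappa>0$, a Neumann series shows that $C^\infty+\cS^\kappa_q$ contains the inverse of each of its elements that is invertible at $0$.

Suppose that $\hat U\in C^\infty+\cS_q^\kappa$ near zero, with $-1<\kappa<q-1$. Summing over the annuli $|b|\approx\delta_j=2^{-j}\delta_0$ gives
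\begin{equation}\label{eq:inv}
\limsup_{j\to\infty}\big|(\Pi_{\delta_0}-\Pi_{\delta_j})U(t)\big|\le Ct^{-q}+C\sum_j\delta_j^{1+\kappa}\langle\delta_jt\rangle^{-q}\le Ct^{-1-\kappa}.
\end{equation}

We claim that
\begin{equation}\label{eq:symb}
L_{ib},\ v_{ib},\ w_{ib},\ \E e^{-ib\bar h}\ \in\ C^\infty+\cS^\gamma_{1+\gamma},
\end{equation}
in the operator, Lipschitz, $L^1$ and scalar norms respectively. Each of these is an integral of $e^{-ib\mathsf t}$, where $\mathsf t$ is $\bar h$, $\bar h_k-u$ or $\bar h_k+u$. This time is within $O(1)$ of some $h_{j'}-h_j$ with $j\le j'\le\sigma_{k+1}$. Also $\bar h_k$ is uniformly Lipschitz along inverse branches. So if we replace $e^{-ib\mathsf t}$ by a function $g(\mathsf t)$, then Lemma~\ref{lem:local}(a) bounds the norm of the result by
$$
C\sum_{j\in\Z}\langle j\rangle^{-1-\gamma}\sup_{[j,j+1]}(|g|+|g'|).
$$
In particular, the Taylor polynomial of degree $\lfloor\gamma\rfloor$ at $b=0$ exists. For the remainder, let $\check\varphi(\tau)=\int e^{ib\tau}\varphi(b)\,db$, and take for $g$ the function $\check\varphi(\tau-\delta\mathsf t)$ minus its Taylor polynomial of the same degree at $\mathsf t=0$.

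The terms with $|j|\le1/\delta$ then sum to $O(\delta^\gamma\langle\tau\rangle^{-1-\gamma})$, by Taylor's formula. For $|j|>1/\delta$, the polynomial contributes the same amount. So does $\check\varphi(\tau-\delta\mathsf t)$, because the weights $\langle j\rangle^{-1-\gamma}$ give mass $O(\delta^\gamma l^{-1-\gamma})$ to $\{l\le\delta|j|\le l+1\}$ for $l\ge1$. This proves \eqref{eq:symb}. It follows that $A_{ib}$, $\cN$ and the first term of \eqref{eq:rank} lie in $C^\infty+\cS^\gamma_{1+\gamma}$ too.

\medskip\noindent\emph{Step 3: The leading singularity.}
In each case we find a function $U$, vanishing for $t<0$, such that
\begin{equation}\label{eq:goal}
\hat\cC-\cN(0)\,\hat U\in C^\infty+\cS_q^\kappa\qquad\text{with }-1<\kappa<q-1 .
\end{equation}

\emph{Case $\beta>1$.} Take $\gamma>1$ and $q=1+\gamma$. The function $g(b)=(1-\E e^{-ib\bar h})/(ib)$ lies in $C^\infty+\cS_q^{\gamma-1}$, and $g(0)=m$. Both factors in the last term of \eqref{eq:Xi} lie in $bC^\infty+\cS_q^\gamma$. Hence $\Xi/(ib)\in g+bC^\infty+\cS_q^\gamma$. Put $\gamma'=\min\{\gamma,2\gamma-2\}$. Since $(m-g)^2\in bC^\infty+\cS_q^{\gamma'}$, we obtain
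$$
\frac{\cN}{\Xi}\in\frac{\cN(0)}{ib}\Big(\frac1m+\frac{m-g}{m^2}\Big)+C^\infty+\cS_q^{\gamma'-1}.
$$
So \eqref{eq:goal} holds with $1+\kappa=\gamma'>\beta-1$, and with
$$
U(t)=\frac1m+\frac1{m^2}\int_t^\infty\PP(\bar h>u)\,du=\frac1m+\frac{\varkappa B\,t^{1-\beta}}{(\beta-1)m^2}+O(t^{1-\beta-\eps}).
$$
If $\cN(0)=0$, then $\cN\in bC^\infty+\cS_q^\gamma$, and we can take $1+\kappa=\gamma$.

\emph{Case $\beta\le1$.} Lemma~\ref{lem:local}(b) gives $1-\E e^{-ib\bar h}=\Xi_0(b)+O(|b|^{\beta+\eps})$, where, for some $c_0>0$,
$$
\Xi_0=\varkappa B\,\Gamma(1-\beta)(ib)^\beta\ \text{ if }\beta<1,\qquad
\Xi_0=\varkappa B\,ib\log\frac{c_0}{ib}\ \text{ if }\beta=1 .
$$
For $\beta<1$, this follows by splitting $ib\int_0^\infty e^{-ibu}\PP(\bar h>u)\,du$ at $u=|b|^{-1-\eps'}$, with $\eps'$ small, and using monotonicity beyond that point. For $\beta=1$, the error in the tail is integrable and contributes to $c_0$.

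So the difference $1-\E e^{-ib\bar h}-\Xi_0$ lies in $\cS_0^{\beta+\eps}$. By \eqref{eq:symb} it also lies in $\cS^\gamma_{1+\gamma}$. Take the geometric mean of the two bounds, with weights $\beta/4$ and $1-\beta/4$. For $\gamma$ close to $\beta$, this places the difference in $\cS_q^{\beta+\eps_3}$, with $q=(1-\beta/4)(1+\gamma)>1$ and a small $\eps_3>0$.

The last term of \eqref{eq:Xi} lies in $\cS_q^{2\gamma}$, and $1/\Xi_0\in\cS_q^{-\beta}$. Therefore $\Xi/\Xi_0\in1+\cS_q^{\eps_3}$, and
$$
\cN/\Xi\in\cN(0)/\Xi_0+\cS_q^{\eps_3-\beta}.
$$
For $\beta<1$, this is \eqref{eq:goal} with $\kappa=\eps_3-\beta$ and
$$
U(t)=\frac{\sin\pi\beta}{\pi\varkappa B}\,t^{\beta-1}.
$$
For $\beta=1$, write $1/\log(c_0/s)=\int_0^\infty(s/c_0)^x\,dx$. The range $x>\frac12$ contributes an element of $\cS_q^{-1/2}$ to $1/\Xi_0$. So \eqref{eq:goal} holds with $\kappa=\eps_3-1$ and
$$
U(t)=\frac1{\varkappa B}\int_0^{1/2}\frac{(c_0t)^{-x}}{\Gamma(1-x)}\,dx=\frac1{\varkappa B\log t}+O\big((\log t)^{-2}\big).
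$$

\medskip\noindent\emph{Step 4: Inversion.}
The flow is ergodic by Proposition~\ref{prop:erg}. By the mean ergodic theorem, $\sum_{n\ge2k}\cC_n$ has Ces\`aro limit $\cN(0)/m$, which is $0$ when $m=\infty$. So does $\cN(0)U$. Both vanish at negative times, so \eqref{eq:approx} gives
$$
\limsup_{\delta\to0}\big|\Pi_\delta(\cC-\cN(0)U)(t)\big|\le C\theta^k .
$$
With \eqref{eq:inv} and \eqref{eq:goal}, this yields $\Pi_{\delta_0}\cC(t)=\cN(0)\,\Pi_{\delta_0}U(t)+O(t^{-1-\kappa})$. In each case $U'(t)=O(t^{-1-\kappa})$, so we may replace $\Pi_{\delta_0}U$ by $U$. Now \eqref{eq:low} becomes
$$
\int v\cdot w\circ\phi^t\,d\nu=\varkappa\,\nu(v)\nu(w)\,U(t)+O(t^{-1-\kappa}).
$$
Inserting the formulas for $U$, and $m=\varkappa|\nu|$, completes the proof.
\end{proof}

\end{document}
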